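\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{te}{Theorem}[section]
\newtheorem{co}[te]{Corollary}
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}
\newtheorem{re}[te]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Extensions between modules of arbitrary rank]{Extensions between Cohen-Macaulay modules of arbitrary rank in Grassmannian cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Bogdanic described the extension spaces between rank 1 modules in the Grassmannian cluster category of ${\rm Gr}(k,n)$ as modules over the centre. We remove the hypothesis on the rank. We attach a rim to every Cohen-Macaulay module and prove that $\Ext^1(M,N)$ has exactly $s-\rk M\cdot\rk N$ nonzero cyclic summands, where $s$ is an explicit count of boxes between the two rims. This leads to a vanishing criterion for $\Ext^i(M,N)$ in all ranks and all degrees $i>0$. Each summand has length at most $\lfloor k(n-k)/n\rfloor$, and this bound is attained for all $k$ and $n$. The rims determine all extension spaces if and only if the cluster type is finite. For rigid modules the lengths are obtained from a monomial matrix built from $k$-subsets, and from a closed formula if one of the two modules has rank 1.
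\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Using the diagrams of Postnikov \cite{Pos}, Scott \cite{Sc} gave the homogeneous coordinate ring of ${\rm Gr}(k,n)$ a cluster structure. By Oh-Postnikov-Speyer \cite{OPS}, its clusters of Pl\"ucker coordinates correspond to the maximal non-crossing collections of $k$-subsets of $\{1,\dots,n\}$. Building on work of Geiss-Leclerc-Schr\"oer \cite{GLS}, Jensen-King-Su \cite{JKS} categorified this structure by the Cohen-Macaulay modules over an algebra $B$ with centre $Z=\F[[t]]$. The rank 1 modules $L_I$ are indexed by the $k$-subsets $I$, and $\Ext^1(L_I,L_J)$ vanishes exactly when $I$ and $J$ are non-crossing.

Baur and Bogdanic \cite[Theorem 3.1]{BB} refined this criterion. If the rims $I\ne J$ enclose $s$ boxes, then $\Ext^1(L_I,L_J)$ is a sum of $s-1$ cyclic $Z$-modules, given by the invariant factors of a matrix with two cyclic diagonals. For rims with two peaks the length was bounded in \cite{BBG}. The middle terms of these extensions were studied in \cite{BBL,BoBo}, and a dimension formula for the case $n=\infty$ was found in \cite{ACFGS}. These results concern two modules of rank 1. Outside finite cluster type there are infinitely many cluster variables, and all but finitely many of them come from modules of higher rank.

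In the second section we define the rim of an arbitrary Cohen-Macaulay module. It is a finite family of periodic zigzag paths, each carrying a conjugacy class of invertible matrices. We also compute the rim of the syzygy. In the third section we prove the main theorem (Theorem \ref{main}): for all Cohen-Macaulay modules $M$ and $N$,
\[
\Ext^1(M,N)\cong\bigoplus_{j=1}^{s(M,N)-\rk M\rk N} Z/(t^{h_j}),\qquad 1\le h_j\le\Big\lfloor\frac{k(n-k)}{n}\Big\rfloor ,
\]
where $s(M,N)$ is read from the rims. The theorem identifies the $t^{h_j}$ as invariant factors and gives the sum of the $h_j$. In particular, it extends the non-crossing criterion to all modules. One would like the rims to determine the exponents $h_j$ as well, as they do in rank 1. We show that this is true in finite cluster type and false for every other $(k,n)$, and we find the exact power of $t$ modulo which the modules have to be known (Theorem \ref{sharp}). For rigid modules we recover the exponents from lists of $k$-subsets (Theorem \ref{rigid} and Corollary \ref{match}). We finish with the higher extensions (Theorem \ref{higher}).

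The rim comes from the classification of string and band modules \cite{GP,BR}, applied to $M/tM$. Kraft \cite{Kf} attached circular words to Dieudonn\'e modules modulo $p$ in the same way. Proposition \ref{count} is a case of Krause's description \cite{Kr} of maps between band modules. The formula for $\sum h_j$ is an analogue of Crawley-Boevey's formula \cite[Lemma 1]{CB}. The bound on $h_j$ is an equivariant counterpart of the theorem of Wang \cite{W} and Esentepe \cite{E} that the cohomology annihilator of a reduced complete Gorenstein curve singularity is its conductor. We prove these three statements directly.

\subsection{Notation and set-up}
Let $\F$ be an algebraically closed field, let $2\le k\le n-2$, and put
\[
\eps=\lfloor k(n-k)/n\rfloor\ge1 .
\]
Let $Q$ be the quiver with vertex set $\ZZ/n\ZZ$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$. The algebra $B$ is the completed path algebra of $Q$ with the relations $xy=yx$ and $x^k=y^{n-k}$ at every vertex. Its centre is $Z=\F[[t]]$ with $t=xy$, and we set $K=\F((t))$. A $B$-module $M$ is \emph{Cohen-Macaulay} if it is finitely generated and free over $Z$. Its components at the $n$ vertices then have the same $Z$-rank, denoted by $\rk M$. We call $M$ \emph{rigid} if $\Ext^1(M,M)=0$. We write $\Omega M$ for the kernel of a projective cover of $M$, and $\sHom$ for homomorphisms modulo those that factor through a projective module. Dimensions are taken over $\F$.

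The arrows $x_i$ become invertible over $K$. Using $x^{-i}$, we identify the component of $M$ at the vertex $i \bmod n$ with a lattice $M_i$ in $V=M_0\otimes_ZK$, for each $i\in\ZZ$. Then $x$ acts by inclusion and $y$ by multiplication by $t$. As $x^n=t^{n-k}$, we have
\begin{equation}\label{chain}
tM_i\subseteq M_{i-1}\subseteq M_i,\qquad M_{i+n}=t^{k-n}M_i .
\end{equation}
Conversely, every such chain of lattices defines a Cohen-Macaulay module. If $N$ is a second module, with lattices $N_i\subset V'$, we put
\[
H_i=\Hom_Z(M_i,N_i)\subset\Hom_K(V,V').
\]
These lattices depend only on $i\bmod n$, and $\Hom(M,N)=\bigcap_iH_i$ is free of rank $\rk M\rk N$ over $Z$.

For a $k$-subset $I$, the module $L_I$ has a copy of $Z$ at each vertex, and $(x_i,y_i)$ acts by $(1,t)$ if $i\in I$ and by $(t,1)$ otherwise. Thus $(L_I)_i=t^{|I\cap\{1,\dots,i\}|-i}Z$ for $0\le i\le n$, and $\Hom(L_I,L_J)=t^{\kappa(I,J)}Z$, where
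\begin{equation}\label{kappa}
\kappa(I,J)=\max_{0\le i\le n}\big(|J\cap\{1,\dots,i\}|-|I\cap\{1,\dots,i\}|\big).
\end{equation}
The indecomposable projective at the vertex $j$ is $P_j=L_{[j+1,j+k]}$, with the interval taken cyclically. See \cite[Sections 3 and 5]{JKS} for this background.

\begin{lem}\label{stable}
For Cohen-Macaulay modules $M$ and $N$ we have $\Ext^1(M,B)=0$ and
\[
\sHom(M,N)=\bigcap_i\Hom_Z(M_i,N_i)\Big/\sum_j\Hom_Z(M_{j+k},N_j).
\]
\end{lem}
\begin{proof}
After rescaling, $(P_j)_i$ equals $Z$ for $j\le i\le j+k$ and $t^{j+k-i}Z$ for $j+k\le i\le j+n$. By \eqref{chain}, it follows that $\Hom(P_j,N)=N_j$ and $\Hom(M,P_j)=\Hom_Z(M_{j+k},Z)$. So $\Hom(-,P_j)$ preserves short exact sequences of Cohen-Macaulay modules, which gives the first claim. The composites $M\to P_j\to N$ span $\Hom_Z(M_{j+k},N_j)$, which gives the second.
\end{proof}

\section{Rims of modules of arbitrary rank}

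In this section we describe the reduction $\overline M=M/tM$ of a Cohen-Macaulay module $M$, and we show how it changes when $M$ is replaced by $\Omega M$.

\subsection{Strands}
A \emph{strand} is a nonempty proper subset $w\subset\ZZ$ such that $w+rn=w$ for some $r\ge1$. The least such $r$ is its \emph{winding number} $r(w)$. We draw $w$ as a path whose step from $p-1$ to $p$ goes down if $p\in w$ and up otherwise. Two strands are \emph{equivalent}, written $w\sim w'$, if they differ by a translation by a multiple of $n$.

Let $w$ be a strand with winding number $r$, and let $\varphi$ be an invertible $m\times m$ matrix over $\F$. Choose $m$-dimensional spaces $U_p$, for $p\in\ZZ/rn\ZZ$, and isomorphisms $\tau\colon U_{p-1}\to U_p$ such that $\tau^{rn}$ is conjugate to $\varphi$ on $U_0$. The representation $X(w,\varphi)=\bigoplus_pU_p$ of $Q$ has $U_p$ at the vertex $p\bmod n$. Between $U_{p-1}$ and $U_p$ the arrows act by
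\[
(x,y)=(\tau,0)\quad\text{if }p\in w,\qquad (x,y)=(0,\tau^{-1})\quad\text{if }p\notin w .
\]

\begin{prop}\label{bands}
For every Cohen-Macaulay module $M$ we have $\overline M\cong\bigoplus_wX(w,\varphi_w)$, where $w$ runs through finitely many inequivalent strands and $\varphi_w$ has size $m_w\ge1$. The strands are unique up to equivalence, and the matrices are unique up to conjugacy.
\end{prop}
\begin{proof}
The elements $xy$, $x^{k+1}=xy^{n-k}$ and $y^{n-k+1}=yx^k$ are divisible by $t$. Hence $\overline M$ is a module over the string algebra $\F Q/(xy,yx,x^{k+1},y^{n-k+1})$. By \cite[Section 3]{BR}, each of its indecomposable summands is a string module or a band module. Band modules are classified by a primitive cyclic word, up to rotation and inversion, together with an invertible Jordan block.

If $xv=tv'$ in $M$, then $v=yv'$ because $x$ is injective. So $\ker x_i=\im y_i$ on $\overline M$, and hence on each direct summand $X$ of $\overline M$. The ranks of the $2n$ arrows on $X$ therefore add up to $\dim X$. On a string module they add up to $\dim X-1$. Thus only band modules occur.

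A band never changes its direction of travel around the circle, since at a turn it would contain a letter next to its inverse, one of the paths $xy$ and $yx$, or the inverse of such a path. After inverting if necessary, its letters are of the form $x_i$ and $y_i^{-1}$, with $i$ increasing by one at each step. Both kinds occur because $x$ and $y$ are nilpotent. Such a primitive cyclic word is an equivalence class of strands, and its band modules are the $X(w,\varphi)$ with $\varphi$ a Jordan block. It remains to collect the summands with the same strand. Uniqueness follows from the Krull-Schmidt theorem.
\end{proof}

\begin{de}
The family of pairs $(w,\varphi_w)$ is the \emph{rim} of $M$. We call $\varphi_w$ the \emph{monodromy} and $m_w$ the \emph{multiplicity} of $w$.
\end{de}

Note that $\rk M=\sum_wm_wr(w)$. The rim of $L_I$ is the single strand $I+n\ZZ$ with monodromy $1$, so in rank 1 this is the rim used in \cite{BB}.

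\begin{ex}\label{four}
Let $(k,n)=(4,8)$ and $\Lambda=Z^2$. Take four distinct lines $l_j$, $j\in\ZZ/4\ZZ$, in $\Lambda/t\Lambda=\F^2$, and let $\Lambda_j\subset\Lambda$ be the preimage of $l_j$. The lattices $M_{2j}=t^{-j}\Lambda$ and $M_{2j-1}=t^{-j}\Lambda_j$ define a module of rank 2. Its reduction is the sum of the zigzag
\[
l_4\to\F^2/l_1\leftarrow l_2\leftarrow l_2\to l_2\to\F^2/l_3\leftarrow l_4\leftarrow l_4\to l_4 ,
\]
placed at the vertices $0,\dots,8$, and the zigzag obtained by adding $1$ to the indices of the lines and $2$ to the vertices. The rim consists of $\{1,4,5,8\}+8\ZZ$ and $\{2,3,6,7\}+8\ZZ$, with monodromies $\lambda$ and $\lambda^{-1}$, where $\lambda\ne0,1$ is a cross-ratio of the four lines. We denote this module by $M(\lambda)$.
\end{ex}

\subsection{The rim of the syzygy}
Let $(w,\varphi)$ belong to the rim of $M$, and let $r=r(w)$. List the peaks $u_j$ and the valleys $v_j$ of $w$ so that $u_j<v_j<u_{j+1}$ and $w=\bigcup_{j\in\ZZ}(u_j,v_j]$. Let $c$ be the number of peaks in a period, so that $u_{j+c}=u_j+rn$. The slopes have lengths $a_j=v_j-u_j$ and $b_j=u_{j+1}-v_j$.

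Suppose that $a_j\ge k$ or $b_{j-1}\ge n-k$ for some $j$, and put $p=u_j$. Then $x^k=y^{n-k}$ is nonzero on $U_p$, and its image lies in both $U_{p+k}$ and $U_{p+k-n}$. This forces $r=1$, $w=[p+1,p+k]+n\ZZ$ and $\varphi=1$. Hence $X(w,\varphi)$ is a sum of copies of $\overline P_p$, and we call the strand \emph{projective}. For any other strand we have $0<a_j<k$ and $0<b_j<n-k$ for all $j$, and we define
\begin{equation}\label{omega}
\Omega w=\bigcup_{j\in\ZZ}\,(v_j-jn,\ u_j+k-jn].
\end{equation}
From its peak $v_j-jn$, this path goes down $k-a_j$ steps and then up $n-k-b_{j-1}$ steps to the peak $v_{j-1}-(j-1)n$. It has $c$ peaks in a period of length $(c-r)n$. Suppose that a translation by $ln$ preserves $\Omega w$ and moves each peak $c'$ places. Then $u_j-u_{j-c'}=v_j-v_{j-c'}=(c'-l)n$ for all $j$, so $c$ divides $c'$. Therefore $r(\Omega w)=c-r$. Applying \eqref{omega} twice gives $\Omega^2w=w+k$, up to equivalence.

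\begin{prop}\label{syz}
The rim of $\Omega M$ consists of the pairs $(\Omega w,(-1)^c\varphi^{-1})$, where $(w,\varphi)$ runs through the non-projective part of the rim of $M$.
\end{prop}
\begin{proof}
Let $P\to M$ be a projective cover. As $M$ is free over $Z$, the module $\overline{\Omega M}$ is the kernel of $\overline P\to\overline M$, which is a projective cover over $B/tB$. We can compute this kernel one strand at a time, and projective strands contribute nothing.

The projective cover of a non-projective $X(w,\varphi)$ is $\bigoplus_{j\in\ZZ/c\ZZ}\overline P_{u_j}\otimes U_{u_j}$. Write $e_j$ for the generator of the $j$th factor $\overline P_{u_j}$. This factor has the basis
\[
e_j,\ xe_j,\ \dots,\ x^ke_j=y^{n-k}e_j,\ \dots,\ ye_j .
\]
For $z\in U_{v_j}$, the element
\[
g_j(z)=x^{a_j}e_j\otimes\tau^{-a_j}z-y^{b_j}e_{j+1}\otimes\tau^{b_j}z
\]
lies in the kernel. The subspaces $x^ig_j(U_{v_j})$ for $0\le i\le k-a_j$ and $y^ig_j(U_{v_j})$ for $0<i<n-k-b_j$ are independent, and each has dimension $m_w$. There are $(c-r)n$ of them, so they fill the kernel. We also have
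\[
x^{k-a_j}g_j(z)=x^ke_j\otimes\tau^{-a_j}z=y^{n-k-b_{j-1}}g_{j-1}\big(-\tau^{v_{j-1}-v_j}z\big).
\]
Thus the kernel has the shape of the strand $\Omega w$, and passing from one of its peaks to the next sends $z$ to $-\tau^{v_{j-1}-v_j}z$. After $c$ peaks we obtain $(-1)^c\tau^{-rn}$, which is conjugate to $(-1)^c\varphi^{-1}$.
\end{proof}

\section{Extensions between modules of arbitrary rank}

Throughout this section $M$ and $N$ are Cohen-Macaulay modules of ranks $d$ and $d'$. Their rims are $(w,\varphi_w)$ and $(w',\varphi'_{w'})$, with multiplicities $m_w$ and $m'_{w'}$.

\subsection{LR boxes from the rims}
Let $w$ and $w'$ be strands with winding numbers $r$ and $r'$. For each integer $a$ with $0\le a<\gcd(r,r')$, draw $w$ above $w'-an$ and form a cyclic word as follows. For $p=1,\dots,\operatorname{lcm}(r,r')\,n$, write
\[
L\ \text{ if }p\notin w\text{ and }p+an\in w',\qquad R\ \text{ if }p\in w\text{ and }p+an\notin w',
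\]
and write nothing if the two steps are parallel. A \emph{box} is a letter $L$ immediately followed by a letter $R$ in the cyclic order. Let $s(w,w')$ be the total number of boxes in these $\gcd(r,r')$ words, and let $\ell(w,w')$ be the total number of letters $L$. Exactly one of the words is empty if $w\sim w'$, and none is empty otherwise.

For square matrices $\varphi,\varphi'$ let $\gamma(\varphi,\varphi')=\dim\{f: f\varphi=\varphi'f\}$. This is the sum, over all pairs of a Jordan block of $\varphi$ and a Jordan block of $\varphi'$ with the same eigenvalue, of the smaller of the two sizes.

\begin{de}
With $w$ running through the rim of $M$ and $w'$ through the rim of $N$, we set
\begin{align*}
s(M,N)&=\sum_{w,w'}m_wm'_{w'}\,s(w,w')+\sum_{w\sim w'}\gamma(\varphi_w,\varphi'_{w'}),\\
\ell(M,N)&=\sum_{w,w'}m_wm'_{w'}\,\ell(w,w').
\end{align*}
\end{de}

For $I\ne J$, the number $s(L_I,L_J)$ is the number of boxes in \cite{BB}, and $s(L_I,L_I)=1$. In particular, $I$ and $J$ are non-crossing exactly when $s(L_I,L_J)=1$.

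\begin{prop}\label{count}
We have $\dim\Hom(\overline M,\overline N)=s(M,N)$.
\end{prop}
\begin{proof}
It is enough to count the homomorphisms $f\colon X(w,\varphi)\to X(w',\varphi')$ for one pair of strands. Such a map has components $f_{p,q}\colon U_p\to U'_q$, indexed by the pairs $(p,q)\in\ZZ/rn\ZZ\times\ZZ/r'n\ZZ$ with $p\equiv q\bmod n$. The steps $(p-1,q-1)\to(p,q)$ arrange these pairs into $\gcd(r,r')$ cycles, one for each of the words above. At each step, commutation with the arrows says that
\[
f_{p,q}\,x=x\,f_{p-1,q-1},\qquad f_{p-1,q-1}\,y=y\,f_{p,q}.
\]
These two equations amount to $f_{p,q}\tau=\tau'f_{p-1,q-1}$ if the step has no letter, to $f_{p-1,q-1}=0$ if it has the letter $L$, and to $f_{p,q}=0$ if it has the letter $R$.

If the word of a cycle is nonempty, the steps with letters cut the cycle into arcs. On each arc, one component of $f$ determines the others. They must vanish if the arc is preceded by $R$ or followed by $L$, and there is no condition otherwise. Hence each box contributes $m_wm'_{w'}$ to the dimension. If the word is empty, one component determines all the others on the cycle, and the only condition is that it intertwines the monodromies. This contributes $\gamma(\varphi,\varphi')$.
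\end{proof}

\subsection{The main theorem}
The matrix of \cite[Theorem 3.1]{BB} is replaced by the map of free $Z$-modules
\[
\delta\colon\bigoplus_{i\in\ZZ/n\ZZ}H_i\longrightarrow\bigoplus_{i\in\ZZ/n\ZZ}(H_{i-1}+H_i),\qquad (f_i)\longmapsto(f_i-f_{i-1}).
\]

\begin{te}\label{main}
Let $M$ and $N$ be Cohen-Macaulay modules of arbitrary ranks $d$ and $d'$, and let $s=s(M,N)$. Then, as $Z$-modules,
\[
\Ext^1(M,N)\cong Z/(t^{h_1})\oplus\dots\oplus Z/(t^{h_{s-dd'}}),\qquad 1\le h_1\le\dots\le h_{s-dd'}\le\eps .
\]
The $t^{h_j}$ are the invariant factors of $\delta$ that are neither zero nor units, and
\begin{equation}\label{sum}
h_1+\dots+h_{s-dd'}=\ell(M,N)-\dim\Big(\sum_iH_i\Big/\bigcap_iH_i\Big).
\end{equation}
\end{te}

We need two lemmas.

\begin{lem}\label{bound}
Multiplication by $t^\eps$ on $M$ factors through a projective module. Hence $t^\eps\Ext^i(M,N)=0$ for all $i>0$.
\end{lem}
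\begin{proof}
By Lemma \ref{stable}, we must show that $t^\eps\,{\rm id}$ lies in the lattice $G=\sum_j\Hom_Z(M_{j+k},M_j)$ in $\End_K(V)$. The dual lattice with respect to the nondegenerate form $(f,g)\mapsto\tr(fg)$ is
\[
G^\vee=\bigcap_j\Hom_Z(M_j,M_{j+k}).
\]
If $g\in G^\vee$, then $g^nM_0\subseteq M_{nk}=t^{-k(n-k)}M_0$. So the eigenvalues of $t^{k(n-k)}g^n$ are integral over $Z$, and every eigenvalue of $g$ has $t$-adic valuation at least $-k(n-k)/n$. The same then holds for $\tr g$. Since $\tr g$ lies in $K$, it follows that $\tr g\in t^{-\eps}Z$. Therefore $t^\eps\,{\rm id}\in G^{\vee\vee}=G$.
\end{proof}

As $\Ext^1(M,N)$ is finitely generated over $Z$, we may now write it as a finite sum $\bigoplus_jZ/(t^{h_j})$ with $1\le h_j\le\eps$.

\begin{lem}\label{trunc}
For every $m\ge1$,
\begin{equation}\label{minsum}
\dim\Hom(M/t^mM,N/t^mN)=m\,dd'+\sum_j\min(h_j,m).
\end{equation}
Let $\Delta$ be a map of finitely generated free $Z$-modules whose reduction modulo $t^m$ has kernel isomorphic to $\Hom(M/t^mM,N/t^mN)$ for every $m$. Then $\ker\Delta$ has rank $dd'$, and the $t^{h_j}$ are the invariant factors of $\Delta$ that are neither zero nor units.
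\end{lem}
\begin{proof}
Apply $\Hom(M,-)$ to $0\to N\xrightarrow{t^m}N\to N/t^mN\to0$. We obtain an exact sequence
\begin{multline}\label{les}
0\to\Hom(M,N)/t^m\Hom(M,N)\to\Hom(M/t^mM,N/t^mN)\\ \to\Ext^1(M,N)\xrightarrow{\,t^m\,}\Ext^1(M,N),
\end{multline}
and \eqref{minsum} follows. If the nonzero, non-unit invariant factors of $\Delta$ are $t^{h'_j}$, then the kernel of its reduction modulo $t^m$ has dimension $m\rk_Z(\ker\Delta)+\sum_j\min(h'_j,m)$. Taking differences between consecutive values of $m$ gives
\[
dd'+\#\{j:h_j\ge m\}=\rk_Z(\ker\Delta)+\#\{j:h'_j\ge m\}
\]
for all $m\ge1$. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{minsum} for $m=1$ and Proposition \ref{count}, the number of summands is $s-dd'$. The bound on the exponents is Lemma \ref{bound}.

Next we show that
\begin{equation}\label{edge}
H_{i-1}+H_i=\Hom_Z(M_{i-1},N_i)\cap t^{-1}\Hom_Z(M_i,N_{i-1}).
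\end{equation}
By \eqref{chain}, there is a basis $(z_a)$ of $M_i$ such that $(t^{\alpha_a}z_a)$ is a basis of $M_{i-1}$, with $\alpha_a\in\{0,1\}$. Choose $(z'_b)$ and $\beta_b\in\{0,1\}$ for $N$ in the same way. Each lattice in \eqref{edge} is spanned by multiples of the matrix units $z_a\mapsto z'_b$. The exponent of $t$ at such a unit is $\min(\beta_b-\alpha_a,0)$ on the left and $\max(-\alpha_a,\beta_b-1)$ on the right. Both equal $-1$ if $(\alpha_a,\beta_b)=(1,0)$, and both equal $0$ otherwise. This proves \eqref{edge}.

Counted with multiplicity, the rim of $M$ has one upward step over the edge $i$ for each $a$ with $\alpha_a=1$, and the rim of $N$ has one downward step over this edge for each $b$ with $\beta_b=0$. Every pair of such steps gives one letter $L$. So the same computation shows that
\begin{equation}\label{ell}
\sum_i\dim\big((H_{i-1}+H_i)/H_i\big)=\ell(M,N).
\end{equation}

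A family $(f_i)\in\bigoplus H_i$ commutes with $x_i$ modulo $t^m$ if and only if $f_i-f_{i-1}\in t^m\Hom_Z(M_{i-1},N_i)$. It commutes with $y_i$ modulo $t^m$ if and only if $t(f_i-f_{i-1})\in t^m\Hom_Z(M_i,N_{i-1})$. By \eqref{edge}, the kernel of the reduction of $\delta$ modulo $t^m$ is therefore $\Hom(M/t^mM,N/t^mN)$. Lemma \ref{trunc} gives the statement on invariant factors.

Finally, put $H=\bigcap_iH_i$ and consider the complex
\[
0\to H\to\bigoplus_iH_i\xrightarrow{\ \delta\ }\bigoplus_i(H_{i-1}+H_i)\xrightarrow{\ \sigma\ }\sum_iH_i\to0,
\]
where the first map is diagonal and $\sigma$ adds the components. Its only homology is $\ker\sigma/\im\delta$. This is the torsion submodule of the cokernel of $\delta$, because $\ker\sigma$ is saturated and has the same rank $(n-1)dd'$ as $\im\delta$. So it has dimension $\sum_jh_j$. Factoring out the exact subcomplex $0\to H\to H^n\to H^n\to H\to0$ leaves a finite dimensional complex with the same homology. Its Euler characteristic, together with \eqref{ell}, gives \eqref{sum}.
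\end{proof}

\begin{co}\label{vanish}
We always have $s(M,N)\ge\rk M\rk N$, and equality holds if and only if $\Ext^1(M,N)=0$.
\end{co}

For $d=d'=1$, Theorem \ref{main} gives the $s-1$ summands of \cite[Theorem 3.1]{BB}, and Corollary \ref{vanish} is \cite[Proposition 5.6]{JKS}.

We have $\eps=1$ exactly when $(k-2)(n-k-2)<4$. These are the Grassmannians of finite cluster type \cite{Sc}. We have $\eps\le2$ exactly when $(k-3)(n-k-3)<9$, which includes ${\rm Gr}(3,n)$ for every $n$. In these ranges the number of exponents and their sum determine them.

\begin{co}\label{small}
Let $a=s(M,N)-dd'$, and let $b$ be the right hand side of \eqref{sum}. If $\eps=1$, then $\Ext^1(M,N)\cong(Z/(t))^a$. If $\eps=2$, then $\Ext^1(M,N)\cong(Z/(t))^{2a-b}\oplus(Z/(t^2))^{b-a}$.
\end{co}

\begin{ex}
Let $(k,n)=(3,6)$, $M=\Omega L_{\{1,3,5\}}$ and $N=\Omega L_{\{2,4,6\}}$. By Proposition \ref{syz}, the rims are the single strands $\{2,3\}+4\ZZ$ and $\{3,4\}+4\ZZ$, each with winding number $2$ and monodromy $-1$. For the pair $(M,M)$ we get the empty word and the cyclic word $(LLRR)^3$. So $s(M,M)=1+3=4$, and $M$ is rigid. For the pair $(M,N)$ both cyclic words are $(LR)^3$. So $s(M,N)=6$ and $\Ext^1(M,N)\cong(Z/(t))^2$.
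\end{ex}

\begin{ex}
The two strands of Example \ref{four} give the cyclic word $(LLRR)^2$ in either order. Hence $s(M(\lambda),M(\mu))$ equals $4$ for $\lambda\ne\mu$ and $6$ for $\lambda=\mu$. Thus $\Ext^1(M(\lambda),M(\mu))$ vanishes in the first case and has two summands in the second. The monodromy term in $s(M,N)$ therefore cannot be omitted.
\end{ex}

\subsection{What the rims determine}
We now show that the bound in Theorem \ref{main} is always attained, and that no formula in terms of rims can give the exponents for all modules once $\eps\ge2$.

\begin{te}\label{sharp}
There are a rank $1$ module $L$ and Cohen-Macaulay modules $E_1,\dots,E_\eps$, all $E_h$ having the same rim, such that $\Ext^1(L,E_h)\cong Z/(t^h)$.

For $m\ge1$, the isomorphism classes of $M/t^mM$ and $N/t^mN$ determine $\Ext^1(M,N)$ for all $M$ and $N$ if and only if $m\ge\eps$. In particular, the rims determine $\Ext^1(M,N)$ for all $M$ and $N$ if and only if ${\rm Gr}(k,n)$ has finite cluster type.
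\end{te}
\begin{proof}
Let $L=L_I$ with $I=\{i\in[1,n]:\lfloor ik/n\rfloor>\lfloor(i-1)k/n\rfloor\}$. By Lemma \ref{stable},
\[
\Ext^1(L,\Omega L)\cong\sHom(L,L)\cong Z/(t^a),\qquad a=k-\max_j|I\cap[j+1,j+k]| .
\]
Here $|I\cap[j+1,j+k]|=\lfloor(j+k)k/n\rfloor-\lfloor jk/n\rfloor\le\lceil k^2/n\rceil$. So $a\ge k-\lceil k^2/n\rceil=\eps$, and $a=\eps$ by Lemma \ref{bound}.

Let $\theta$ generate $\Ext^1(L,\Omega L)$, and for $1\le h\le\eps$ let $0\to\Omega L\to E_h\to L\to0$ represent $t^h\theta$. Apply $\Hom(L,-)$. Since $\End(L)=Z$ and $\Ext^1(L,L)=0$, we obtain
\[
\Ext^1(L,E_h)\cong Z\theta/Zt^h\theta\cong Z/(t^h).
\]
If $m\le h$, the image of $t^h\theta$ in $\Ext^1(L,\Omega L/t^m\Omega L)$ is zero. So the projection $\Omega L\to\Omega L/t^m\Omega L$ extends to $E_h$. The sequence stays exact modulo $t^m$, and this extension splits it:
\[
E_h/t^mE_h\cong L/t^mL\oplus\Omega L/t^m\Omega L\qquad(m\le h).
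\]
The case $m=1$ shows that the $E_h$ have the same rim. If $m<\eps$, then $E_m$ and $E_\eps$ agree modulo $t^m$, but $\Ext^1(L,E_m)\not\cong\Ext^1(L,E_\eps)$.

Conversely, let $m\ge\eps$. The reductions modulo $t^m$ determine the left hand side of \eqref{minsum} for all exponents up to $\eps$. Since every $h_j$ is at most $\eps$, they determine the $h_j$. The last assertion is the case $m=1$.
\end{proof}

\subsection{Rigid modules}
For rigid modules, the exponents can be computed from $k$-subsets alone. We use exact sequences
\begin{equation}\label{res}
\begin{gathered}
0\to T_1=\bigoplus_{a=1}^pL_{I_a}\xrightarrow{\ g\ }T_0=\bigoplus_{b=1}^{p+d}L_{J_b}\xrightarrow{\ \pi\ }M\to0,\\
0\to N\xrightarrow{\ \iota\ }T'_0=\bigoplus_{b'=1}^{q+d'}L_{J'_{b'}}\xrightarrow{\ g'\ }T'_1=\bigoplus_{a'=1}^qL_{I'_{a'}}\to0,
\end{gathered}
\end{equation}
in which all the $k$-subsets that appear are pairwise non-crossing. Over $\F=\mathbb C$, the setting of \cite{JKS}, such sequences exist for all $M$ and $N$, with the subsets taken from any prescribed maximal non-crossing collection. Indeed, the sum $T$ of the modules in such a collection is a cluster-tilting object \cite[Section 5]{JKS}, and one takes a right ${\rm add}\,T$-approximation of $M$ and a left one of $N$. The four lists of subsets record the index of $M$ and the coindex of $N$ with respect to $T$.

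With $\kappa$ as in \eqref{kappa}, put
\[
\omega(I,J,J')=\kappa(I,J)+\kappa(J,J')-\kappa(I,J')\ge0 .
\]
The generators of $\Hom(L_I,L_J)$ and $\Hom(L_J,L_{J'})$ compose to $t^{\omega(I,J,J')}$ times the generator of $\Hom(L_I,L_{J'})$.

Let $\xi_{ab}$ and $\eta_{a'b'}$ be indeterminates. We define a matrix $D$ over $\F[\xi,\eta,t]$ with columns indexed by the pairs $(b,b')$, and with two sets of rows, indexed by the pairs $(a,b')$ and the pairs $(b,a')$. The column $(b,b')$ has the entries
\[
\xi_{ab}\,t^{\omega(I_a,J_b,J'_{b'})}\ \text{ in row }(a,b'),\qquad \eta_{a'b'}\,t^{\omega(J_b,J'_{b'},I'_{a'})}\ \text{ in row }(b,a'),
\]
for all $a$ and $a'$, and zeros elsewhere. Let $t^{\mu_j}$ be the largest power of $t$ dividing all $j\times j$ minors of $D$, and let $\mu_0=0$. These numbers do not involve the maps in \eqref{res}.

\begin{te}\label{rigid}
Let $M$ and $N$ be rigid modules with sequences \eqref{res}, and let $\rho=(p+d)(q+d')-dd'$. Then
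\[
\Ext^1(M,N)\cong\bigoplus_{j=1}^{\rho}Z/(t^{\mu_j-\mu_{j-1}}).
\]
\end{te}
\begin{proof}
Consider the map
\[
\Delta\colon\Hom(T_0,T'_0)\to\Hom(T_1,T'_0)\oplus\Hom(T_0,T'_1),\qquad f\mapsto(fg,g'f).
\]
There are no extensions between the modules $T_0,T_1,T_0',T_1'$. By \eqref{les}, forming these $\Hom$-spaces commutes with reduction modulo $t^m$. The sequences \eqref{res} stay exact modulo $t^m$, so the reduction of $\Delta$ has kernel $\Hom(M/t^mM,N/t^mN)$. By Lemma \ref{trunc}, $\Delta$ has rank $\rho$, and its nonzero invariant factors give $\Ext^1(M,N)$.

Write the components of $g$ and $g'$ as multiples $g_{ab},g'_{a'b'}\in Z$ of the generators. The matrix of $\Delta$ is obtained from $D$ by substituting $\xi_{ab}=g_{ab}$ and $\eta_{a'b'}=g'_{a'b'}$. In particular, $\mu_j$ is finite for $j\le\rho$, and $t^{\mu_j}$ divides every $j\times j$ minor of $\Delta$. For each $j\le\rho$, choose a $j\times j$ minor of $D$ in which the coefficient $\Phi_j\in\F[\xi,\eta]$ of $t^{\mu_j}$ is nonzero. Suppose that no $\Phi_j$ vanishes at the constant terms of the $g_{ab}$ and $g'_{a'b'}$. Then $t^{\mu_j}$ is the greatest common divisor of the $j\times j$ minors of $\Delta$, and the theorem follows.

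It remains to arrange this by composing $g$ and $g'$ with automorphisms, which does not change $M$ or $N$. We use the dense orbit argument of Dehy and Keller \cite[Section 2]{DK}. Let $f\colon T_1\to T_0$ be any homomorphism. As $\Ext^1(M,M)=0$, the map $\pi f$ extends along $g$ to a map $T_0\to M$. As $\Ext^1(T_0,T_1)=0$, this extension lifts to some $\alpha\in\End(T_0)$. Then $\pi(f-\alpha g)=0$, so $f=\alpha g+g\beta$ for some $\beta\in\End(T_1)$. Hence the morphism
\[
\big(\End(T_0)/(t)\big)^\times\times\big(\End(T_1)/(t)\big)^\times\to\Hom(T_1,T_0)\otimes_Z\F,\qquad(\alpha,\beta)\mapsto\alpha g\beta,
\]
of smooth varieties has surjective differential at $(1,1)$, and so its image is dense. Units modulo $t$ lift to units, since $t$ lies in the radical of both endomorphism rings.

The argument for $g'$ is dual. Given $f\colon T_0'\to T_1'$, the map $f\iota$ lifts along $g'$ because $N$ is rigid, and the lift extends to some $\beta\in\End(T'_0)$ because $\Ext^1(T_1',T_0')=0$. Thus $f=\alpha g'+g'\beta$ for some $\alpha\in\End(T'_1)$, and the orbit of $g'$ modulo $t$ is dense as well. The product of the two dense orbits contains a point at which $\Phi_1\cdots\Phi_\rho\ne0$, as required.
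\end{proof}

If $N=L_I$, we may choose a non-crossing collection that contains $I$. The minors can then be evaluated.

\begin{co}\label{match}
Let $M$ be a rigid module of any rank $d$, with a sequence as in the first line of \eqref{res} such that the sets $I$, $I_a$, $J_b$ are pairwise non-crossing. Let $\mu_j$ be the smallest sum of $j$ entries, in distinct rows and distinct columns, of the $p\times(p+d)$ integer matrix $\big(\omega(I_a,J_b,I)\big)$. Then
\[
\Ext^1(M,L_I)\cong\bigoplus_{j=1}^pZ/(t^{\mu_j-\mu_{j-1}}),
\]
and in particular $\dim\Ext^1(M,L_I)=\mu_p$.
\end{co}
\begin{proof}
Take $T_0'=L_I$ and $T_1'=0$. Then $\rho=p$ and $D=\big(\xi_{ab}\,t^{\omega(I_a,J_b,I)}\big)$. Different terms in the expansion of a minor are different monomials in the $\xi_{ab}$, so nothing cancels.
\end{proof}

\begin{re}
Unweighted matchings play a similar role for ladder representations in the work of Lapid and M\'inguez \cite{LM}. When both modules have rank at least $2$, each indeterminate occurs several times in $D$, and we do not have a cancellation-free rule for the numbers $\mu_j$ of Theorem \ref{rigid}.
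\end{re}

\subsection{Higher extensions}
Since the rim of $\Omega M$ is determined by the rim of $M$, the box count applies in every degree.

\begin{te}\label{higher}
Let $M$ and $N$ be arbitrary Cohen-Macaulay modules and let $i\ge2$. The rim of $\Omega^{i-1}M$ is obtained from the rim of $M$ by deleting the projective strands and replacing every other pair $(w,\varphi)$ by
\[
(w+jk,\varphi)\quad\text{if }i=2j+1,\qquad\big(\Omega w+jk,(-1)^c\varphi^{-1}\big)\quad\text{if }i=2j+2,
\]
where $c$ is the number of peaks of $w$ in a period. The module $\Ext^i(M,N)$ is a direct sum of exactly
\[
s(\Omega^{i-1}M,N)-\rk(\Omega^{i-1}M)\rk N
\]
nonzero cyclic $Z$-modules, each of length at most $\eps$. This number, and hence the vanishing of $\Ext^i(M,N)$, depends only on the rims of $M$ and $N$. For even $i$ it is at most $\rk M\rk N$.
\end{te}
\begin{proof}
The description of the rim follows from Proposition \ref{syz}, since $\Omega^2w=w+k$ and $\Omega w$ also has $c$ peaks in a period. The count follows from Theorem \ref{main} and $\Ext^i(M,N)\cong\Ext^1(\Omega^{i-1}M,N)$. The rank of a module is determined by its rim. Finally, $\Ext^i(M,N)$ is a quotient of $\Hom(\Omega^iM,N)$, and for even $i$ the description of the rim gives $\rk\Omega^iM\le\rk M$.
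\end{proof}

For two modules of rank 1, the last assertion recovers the result of \cite{BB} that extensions of even degree are cyclic.

\end{document}
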